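\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\1}{\mathbf 1}
\newcommand{\ts}[1]{\langle #1\rangle}
\newcommand{\res}{\llcorner}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Open optimal partitions for higher Robin Laplacian eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence of optimal partitions made of open sets with rectifiable boundary, for costs depending on finitely many Robin eigenvalues of each cell. If the volumes are penalized, the cost may depend on a single higher eigenvalue of each cell. No volume term is needed if the cost increases at a positive rate with all the eigenvalues up to a given order, or if it involves only first eigenvalues. The same method shows that, for every $n\ge1$ and in every dimension $d\ge2$, the $n$-th Robin eigenvalue has an open minimizer among sets of given volume.
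\end{abstract}
\maketitle

\section{Introduction}

We study optimal partition problems whose cost involves higher eigenvalues of the Robin Laplacian. Fix $d\ge2$ and $\beta>0$. Let $\mathcal O$ be the class of nonempty open sets $\Om\subset\R^d$ of finite measure whose boundary is $\Hd$-countably rectifiable, with $\Hd(\partial\Om)<+\infty$. For $\Om\in\mathcal O$ we set
\begin{equation}\label{e:def}
\lambda_j(\Om):=\inf_{W}\ \max_{u\in W\setminus\{0\}}
\frac{\int_\Om|\nabla u|^2\,dx+\beta\int_{\partial\Om}[(u^+)^2+(u^-)^2]\,d\Hd}{\int_\Om u^2\,dx}.
\end{equation}
Here $W$ runs over the $j$-dimensional subspaces of $H^1(\Om)\cap L^\infty(\Om)$, and $u^\pm$ are the two traces of the extension of $u$ by zero. On bounded Lipschitz sets these are the usual Robin eigenvalues.

Let $D\subset\R^d$ be open, bounded and Lipschitz. Let $\mathcal A(D)$ be the class of $k$-tuples of pairwise disjoint, not necessarily connected, subsets of $D$ belonging to $\mathcal O$. Given integers $n_1,\dots,n_k\ge1$, we put $y_i(\Om):=(\lambda_1(\Om),\dots,\lambda_{n_i}(\Om),|\Om|)$ and consider
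$$
(P)\qquad \inf\big\{F\big(y_1(\Om_1),\dots,y_k(\Om_k)\big)\ :\ (\Om_1,\dots,\Om_k)\in\mathcal A(D)\big\}.
$$
The cost $F$ is a real function of positive variables. We always assume that it is nondecreasing in each variable and \emph{coercive}, meaning that the variables $\lambda_{n_i}(\Om_i)$ are bounded on each sublevel set of $F$.

Bucur, Fragal\`a and Giacomini \cite{BFG} solved $(P)$ for the cost $\sum_i\lambda_1(\Om_i)$, and proposed the case of higher eigenvalues as a further problem; they developed the multiphase regularity theory in \cite{BFG2}. For higher eigenvalues, the results we know of concern a single set. Under a volume constraint, Bucur and Giacomini \cite{BG19} found a minimizer of $\lambda_n$ in a relaxed $SBV$ class. Nahon \cite{Na} obtained open minimizers of $F(\lambda_1,\dots,\lambda_n)$ when $F$ has a positive derivative in \emph{every} variable, and recorded the existence of an open minimizer of $\lambda_n$ alone as unknown. Under a perimeter constraint, Cito and Giacomini \cite{CG} minimized $\lambda_n$ among sets of finite perimeter with inner cracks.

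In \cite{BFG,Na}, openness comes from a positive lower bound on the vector of eigenfunctions, which reduces the problem to one of Mumford--Shah type. This reduction is not available for costs such as $\lambda_n$, which are \emph{degenerate} in the terminology of \cite{KL}. The relevant eigenfunctions change sign, and a crack near their zeros costs almost nothing. It is then unclear even that an optimal boundary has finite measure.

We say that a locally Lipschitz $F$ is \emph{strongly increasing} in a variable if the corresponding partial derivative is locally bounded below by a positive constant. Our main result is the following.

\begin{theorem}\label{t:main}
Let $F$ be nondecreasing, coercive and locally Lipschitz. Assume that for each $i$ one of the following conditions holds:
\begin{itemize}
\item[(a)] $F$ is strongly increasing in $|\Om_i|$;
\item[(b)] $F$ is strongly increasing in each of $\lambda_1(\Om_i),\dots,\lambda_{n_i}(\Om_i)$;
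\item[(c)] $n_i=1$ and $F$ does not depend on $|\Om_i|$.
\end{itemize}
Then $(P)$ has a solution, which can be chosen so that
\begin{equation}\label{e:per}
\Hd(\partial\Om_i)\le\Big(\beta+\frac{\lambda_{n_i}(\Om_i)}{\beta}\Big)|\Om_i|,\qquad i=1,\dots,k.
\end{equation}
\end{theorem}

For every $\gamma>0$, this covers the costs
$$
\sum_i\big(\lambda_{n_i}(\Om_i)+\gamma|\Om_i|\big),\quad
\max_i\lambda_{n_i}(\Om_i)+\gamma\sum_i|\Om_i|,\quad
\sum_i\sum_{j\le n_i}\lambda_j(\Om_i),\quad
\max_i\lambda_1(\Om_i).
$$
The third one, with $n_i=1$, gives back the main theorem of \cite{BFG}. Under a volume constraint in $\R^d$, no strict monotonicity is needed at all.

\begin{theorem}\label{t:vol}
Let $m>0$, and let $F:(0,+\infty)^n\to\R$ be nondecreasing and lower semicontinuous, with the last variable bounded on each sublevel set. Then
$$
\inf\big\{F(\lambda_1(\Om),\dots,\lambda_n(\Om))\ :\ \Om\in\mathcal O,\ |\Om|=m\big\}
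$$
is attained by a bounded open set with $\Hd(\partial\Om)\le(\beta+\lambda_n(\Om)/\beta)\,m$. In particular, $\lambda_n$ has an open minimizer of volume $m$ for every $n\ge1$.
\end{theorem}

Section \ref{s:prel} introduces the relaxed setting. Theorem \ref{t:main} is proved in Section \ref{s:proof}, in the five steps below, and Theorem \ref{t:vol} in Section \ref{s:vol}.

\begin{itemize}
\item[I.] \emph{Surgery.} Every set contains a subset whose first $n$ eigenvalues are not larger and which satisfies a trace inequality with constant one. The subset is found by minimizing perimeter minus a multiple of volume. A different surgery, for Dirichlet eigenvalues, is due to Bucur and Mazzoleni \cite{BM}.
\smallskip
\item[II.] \emph{Existence of a relaxed solution.} Step I gives compactness for every nondecreasing, coercive and lower semicontinuous $F$.
\smallskip
\item[III.] \emph{Estimates where the boundary is thin.} The trace inequality and the equation alone show that eigenfunctions are almost Lipschitz near boundary points of zero surface density.
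\smallskip
\item[IV.] \emph{Essential closedness of the boundary.} Near such a point, smooth deformations can cancel, to first order and for all eigenfunctions at once, the surface cost of removing a ball of radius $s$. This rests on the monotonicity computation for varifolds \cite{All}, and the deformations are used like volume-fixing variations \cite{Alm}. The remaining error is $O(s^{2d-2})$, while the volume gained is of order $s^d$. This settles case (a) for $d\ge3$; in the plane the two orders coincide and a further argument is needed. Cases (b) and (c) use a nondegeneracy argument modelled on \cite{BL,CK,Na}.
\smallskip
\item[V.] \emph{Identification of the open sets.}
\end{itemize}

One natural case remains open. Without a volume term, we obtain open solutions for $\sum_i\lambda_{n_i}(\Om_i)$ only when all $n_i\le2$ (Remark \ref{r:two}). For larger $n_i$, Proposition \ref{p:exist} gives a relaxed solution satisfying the analogue of \eqref{e:per}, but we do not prove that its cells are open. Moreover, unlike \cite{BFG,Na}, we do not establish a uniform lower density bound for the boundaries.

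\section{Preliminaries}\label{s:prel}

\subsection{Basic notation}
We refer to \cite{AFP} for $BV$ and $SBV$ functions. We write $E^{(0)}$ and $E^{(1)}$ for the points of density $0$ and $1$ of $E$, and $\partial^eE$ for its essential boundary. Inclusions between rectifiable sets are understood up to $\Hd$-negligible sets, and integrals over such sets are taken with respect to $\Hd$. If $K$ is rectifiable and $f\in BV(\R^d)$, then $\ts f:=f^++f^-$ is the sum of the two traces of $f$ on $K$. Symmetric matrices are ordered as quadratic forms.

\subsection{Relaxed cells}
Following \cite{CG}, we call \emph{cell} a pair $\om=(\Om,K)$, where $\Om$ has finite perimeter, $0<|\Om|<+\infty$, and $K$ is a rectifiable Borel set with
$$\Hd(K)<+\infty,\qquad \partial^e\Om\subset K\subset\partial^e\Om\cup\Om^{(1)}.$$
Its boundary measure $\mu_\om:=\ts{\1_\Om}\,\Hd\res K$ counts inner cracks twice. We set
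\begin{gather*}
Q_\om(u):=\int|\nabla u|^2\,dx+\beta\int_K\ts{u^2},\\
V(\om):=\{u\in SBV(\R^d): u=0\text{ a.e.\ outside }\Om,\ J_u\subset K,\ Q_\om(u)<+\infty\}.
\end{gather*}
By \cite[Section 3]{CG}, $Q_\om$ makes $V(\om)$ a Hilbert space, compactly embedded in $L^2(\Om)$. We denote the corresponding eigenvalues by $\lambda_j(\om)$.

Each $\Om\in\mathcal O$ defines the cell $(\Om,\partial\Om\setminus\Om^{(0)})$. The bounded elements of its space $V$ are dense, and they are the extensions by zero of the functions in $H^1(\Om)\cap L^\infty(\Om)$, by \cite[Proposition 4.4]{AFP}. Its eigenvalues are therefore given by \eqref{e:def}.

The Sobolev inequality in $BV$, applied to $u^2$, gives
$$\|u\|_{2d/(d-1)}^2\le C(d,\beta)\big(\|u\|_2\,Q_\om(u)^{1/2}+Q_\om(u)\big).$$
It follows that
\begin{equation}\label{e:FK}
1\le C|\Om|^{1/d}\big(\lambda_1(\om)^{1/2}+\lambda_1(\om)\big).
\end{equation}
It also follows, by Moser's iteration as in \cite[Section 3.1]{Na}, that a normalized eigenfunction is bounded in terms of $d$, $\beta$ and an upper bound for its eigenvalue.

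If $E\subset\Om$ has finite perimeter and positive measure, it defines the cell $\om_E:=(E,(K\cap E^{(1)})\cup\partial^eE)$. Put $S:=\Om\setminus E$ and $\Sigma:=\partial^eE\setminus K$. For bounded $u\in V(\om)$ we have $u\1_E\in V(\om_E)$ and
\begin{equation}\label{e:cut}
Q_{\om_E}(u\1_E)=Q_\om(u)-\int_S|\nabla u|^2\,dx-\beta\int_K\ts{u^2\1_S}+\beta\int_\Sigma u^2 .
\end{equation}

\subsection{Lower semicontinuity}
Let $u_h,u\in SBV(\R^d)$ be uniformly bounded and vanish outside $D$, with $u_h\to u$ in $L^2$. Then
\begin{equation}\label{e:lsc}
\int|\nabla u|^2dx+\beta\int_{J_u}\ts{u^2}\le\liminf_h\Big(\int|\nabla u_h|^2dx+\beta\int_{J_{u_h}}\ts{u_h^2}\Big).
\end{equation}
For nonnegative functions this is \cite[Theorem 3.3]{BG10}. The general case follows, since the energy is the sum of those of the positive and negative parts.

\subsection{Comparison of eigenvalues}
Let $U=(u_1,\dots,u_n)$ be orthonormal eigenfunctions of $\om$ for $\lambda_1\le\dots\le\lambda_n$, and let $A:={\rm diag}(\lambda_1,\dots,\lambda_n)$. Given another cell $\om'$ and $U'\in V(\om')^n$, let $A'$ and $M'$ be the Gram matrices of $U'$ for $Q_{\om'}$ and for the $L^2$ product.

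\begin{lemma}\label{l:comp}
Let $\kappa\ge0$ and $0\le N\le\lambda_1I$. Assume that $M'\ge I/2$ and
\begin{equation}\label{e:comp}
(A'-A)-\lambda(M'-I)\le\kappa I-N\qquad\text{for all }\lambda\in[0,\lambda_n].
\end{equation}
Then $\lambda_j(\om')\le\lambda_j+2\kappa$ for all $j\le n$, and $\lambda_j(\om')\le\lambda_j+2\kappa-\frac1n\tr N$ for some $j\le n$.
\end{lemma}

\begin{proof}
The ordered eigenvalues $\tilde\lambda_j$ of $A-N$ satisfy $0\le\tilde\lambda_j\le\lambda_j$ and $\sum_j(\lambda_j-\tilde\lambda_j)=\tr N$. On the span of the first $j$ eigenvectors of $A-N$, inequality \eqref{e:comp} with $\lambda=\tilde\lambda_j$ gives $A'\le\tilde\lambda_jM'+\kappa I\le(\tilde\lambda_j+2\kappa)M'$. Hence $\lambda_j(\om')\le\tilde\lambda_j+2\kappa$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Surgery}
We say that a cell $\om=(\Om,K)$ satisfies $(T_\Lambda)$ if
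$$
(T_\Lambda)\qquad\int_K\ts{|f|}\le\int|\nabla f|\,dx+\Lambda\int|f|\,dx\qquad\text{for all bounded }f\in V(\om).
$$

\begin{proposition}\label{p:surg}
Let $\om$ be a cell, let $L>\lambda_n(\om)$, and put $\Lambda:=\beta+L/\beta$. There is $E\subset\Om$ such that $\om_E$ satisfies $(T_\Lambda)$ and $\lambda_j(\om_E)\le\lambda_j(\om)$ for all $j\le n$.
\end{proposition}

\begin{proof}
For $E\subset\Om$ of finite perimeter, let
$$p(E):=\mu_{\om_E}(\R^d)=\int_K\ts{\1_E}+\Hd(\partial^eE\setminus K)=\Hd(\partial^eE)+2\Hd(K\cap E^{(1)}).$$

\emph{The functional $p$ is lower semicontinuous in $L^1$.} Let $E_h\to E$, and assume that $\mu_h:=\mu_{\om_{E_h}}$ converges weakly$^*$ to $\mu_\infty$. Semicontinuity of the perimeter gives $\mu_\infty\ge\Hd\res\partial^eE$. For $\Hd$-a.e.\ $x\in K\cap E^{(1)}$ there is a $C^1$ hypersurface $\mathcal S\ni x$ with $\Hd((K\triangle\mathcal S)\cap B_r(x))=o(r^{d-1})$. Let $C_r$ be the cylinder centred at $x$, of radius $r$ and height $2r$, with axis normal to $\mathcal S$ at $x$. It is split by $\mathcal S$ into two halves.

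In each half, almost every segment parallel to the axis is of one of three kinds: the trace of $\1_{E_h}$ at its endpoint on $\mathcal S$ is $1$; or it meets $\partial^eE_h$; or it lies outside $E_h$. Segments of the last kind project onto a set of measure at most $2|C_r\setminus E_h|/r$. Adding the two halves, and writing $b$ for the measure of the unit ball of $\R^{d-1}$, we obtain
$$\mu_h(C_r)\ge2br^{d-1}-o(r^{d-1})-4|C_r\setminus E_h|/r,$$
with $o(r^{d-1})$ independent of $h$. Let $h\to\infty$ and then $r\to0$. We find that $\mu_\infty\ge2\Hd\res(K\cap E^{(1)})$, which proves the claim.

Consequently $p(E)-\Lambda|E|$ has a minimizer $E$ among the subsets of $\Om$. Let $S$ and $\Sigma$ be as in \eqref{e:cut}.

\emph{The eigenvalues do not increase.} For $T\subset S$ of finite perimeter, comparison with $E\cup T$ gives
$$\Hd(\partial^eT\cap\Sigma)+\Lambda|T|\le\int_K\ts{\1_T}+\Hd(\partial^eT\setminus(K\cup\Sigma)).$$
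Let $u\in V(\om)$ be bounded. We take $T=\{u^2\1_S>t\}$ and integrate in $t$. By the coarea formula,
$$\int_\Sigma u^2+\Lambda\int_Su^2\,dx\le\int_K\ts{u^2\1_S}+2\int_S|u||\nabla u|\,dx.$$
Multiply by $\beta$ and use $2\beta|u||\nabla u|\le|\nabla u|^2+\beta^2u^2$. By \eqref{e:cut},
$$Q_{\om_E}(u\1_E)\le Q_\om(u)-L\int_Su^2\,dx,$$
the left side being $0$ if $|E|=0$. If $u$ is in the span of the first $j\le n$ eigenfunctions, the right side is at most $\lambda_j\int_Eu^2-(L-\lambda_j)\int_Su^2$. Thus $u\mapsto u\1_E$ is injective on this span, $|E|>0$, and $\lambda_j(\om_E)\le\lambda_j(\om)$.

\emph{The trace inequality.} Write $\om_E=(E,K')$. For $T\subset E$, comparison with $E\setminus T$ gives
$$\int_{K'}\ts{\1_T}\le\Hd(\partial^eT\setminus K')+\Lambda|T|.$$
Taking $T=\{|f|>t\}$ and integrating in $t$, we obtain $(T_\Lambda)$.
\end{proof}

\begin{corollary}\label{c:T}
If $\om$ satisfies $(T_\Lambda)$, then $\mu_\om(\R^d)\le\Lambda|\Om|$. Moreover, there are $r_0\in(0,1]$ and $c,C>0$, depending only on $d$ and $\Lambda$, such that for $r\le r_0$:
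\begin{align}
&\mu_\om(B_r(x))\le Cr^{d-1}&&\text{for all }x;\label{e:up}\\
&\|f\|_2\le C|\{f\ne0\}|^{1/d}\|\nabla f\|_2&&\text{for bounded }f\in V(\om)\text{ with }|\{f\neq0\}|\le|B_{r_0}|;\label{e:sob}\\
&|\Om\cap B_r(x)|\ge cr^d&&\text{for all }x\text{ in the support of }\1_\Om\,dx.\label{e:dens}
\end{align}
\end{corollary}

\begin{proof}
The first two bounds follow by taking $f=\zeta\1_\Om$ in $(T_\Lambda)$, with $\zeta=1$ or $\zeta$ a cutoff function. Next,
$$\|f\|_{d/(d-1)}\le C|Df|(\R^d)\le C\int(2|\nabla f|+\Lambda|f|)\,dx.$$
When $\{f\ne0\}$ has small measure the last term is absorbed, so that $\|f\|_{d/(d-1)}\le C\|\nabla f\|_1$. Applied to $f^2$, this gives \eqref{e:sob}. Applied to $\zeta\1_\Om$ with $\zeta\to\1_{B_r(x)}$, it gives $v^{(d-1)/d}\le Cv'$ a.e.\ for $v(r):=|\Om\cap B_r(x)|$, hence \eqref{e:dens}.
\end{proof}

\subsection{Existence of a relaxed solution}
Let $(\overline P)$ be the problem of minimizing $F$ among $k$-tuples of cells $(\Om_i,K_i)$ such that, up to Lebesgue negligible sets, the $\Om_i$ are disjoint subsets of $D$.

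\begin{proposition}\label{p:exist}
Let $F$ be nondecreasing, coercive and lower semicontinuous. Among the solutions of $(\overline P)$ there is one which minimizes $\sum_i\sum_{j\le n_i}\lambda_j(\om_i)$ and, subject to this, minimizes $\sum_i|\Om_i|$. Each of its cells satisfies $(T_{\Lambda_i})$ with $\Lambda_i=\beta+\lambda_{n_i}(\om_i)/\beta$.
\end{proposition}

\begin{proof}
Consider a sequence of admissible $k$-tuples along which $F$ is bounded above. By coercivity and \eqref{e:FK}, a subsequence of the vectors of eigenvalues and volumes converges to some $y^\infty$ with positive entries. We claim that there is an admissible $k$-tuple whose vector is entrywise at most $y^\infty$. The three successive minimization problems are then solved by the direct method.

By Proposition \ref{p:surg}, we may assume that all the cells satisfy $(T_\Lambda)$ for a fixed $\Lambda$; this can only lower $y^\infty$. Fix $i$, and write $\om^h=(\Om^h,K^h)$ for the $i$-th cell and $U^h$ for its first $n=n_i$ eigenfunctions. The quantities $\Hd(K^h)$, $\|U^h\|_\infty$ and $\|\nabla U^h\|_2$ are bounded. By compactness in $BV$ and $SBV$ \cite[Theorems 3.23, 4.7 and 4.8]{AFP}, along a subsequence we have $\Om^h\to\Om$ in $L^1$ and $U^h\to U$ in $L^2$. Here $U\in SBV$ has orthonormal components, vanishes outside $\Om$, and satisfies $\Hd(J_U)<+\infty$.

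Let $\om:=(\Om,\partial^e\Om\cup J_U)$. On $\partial^e\Om\setminus J_U$ both traces of $U$ vanish, and by Fubini's theorem $J_{\xi\cdot U}=J_U$ for a.e.\ $\xi\in\R^n$. For these $\xi$, \eqref{e:lsc} gives
$$Q_\om(\xi\cdot U)\le\sum_j\xi_j^2\lim_h\lambda_j(\om^h).$$
By continuity this holds for all $\xi$, so $\lambda_j(\om)\le\lim_h\lambda_j(\om^h)$. Disjointness passes to the limit, and the claim follows.

Finally, apply Proposition \ref{p:surg} to a cell of the selected solution, with any $L>\lambda_{n_i}(\om_i)$. The selection forces $|E|=|\Om_i|$, so the cell itself satisfies $(T_{\beta+L/\beta})$. Let $L\to\lambda_{n_i}(\om_i)$.
\end{proof}

From now on $F$ is as in Theorem \ref{t:main}. We fix one cell $\om=(\Om,K)$ of the selected solution and drop the index $i$. We write $\mu:=\mu_\om$, and $U=(u_1,\dots,u_n)$ for its first eigenfunctions. Constants may depend on $\om$.

A \emph{competitor} is a cell which can replace $\om$ in the $k$-tuple. An entry of $y(\om)=(\lambda_1,\dots,\lambda_n,|\Om|)$ is called \emph{active} if there is $c>0$ with the following property: for $0<\delta<c$, no competitor lowers this entry by at least $\delta$ while raising each of the others by at most $c\delta$.

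Since $F$ is monotone and locally Lipschitz, the volume is active in case (a), and all the eigenvalues are active in case (b). In case (c), $\lambda_1$ is active because of the way the solution was selected.

\subsection{Estimates where the boundary is thin}
Let $\Gamma$ be the support of $\mu$; it is contained in the support of $\1_\Om\,dx$. For $x\in\Gamma$, let $U_{x,r}$ be the mean of $U$ on $\Om\cap B_r(x)$, and set
$$
\theta(x,r):=\frac{\mu(B_r(x))}{r^{d-1}},\qquad
g(x,r):=1+\Big(\frac1{r^{d+2}}\int_{\Om\cap B_r(x)}|U-U_{x,r}|^2\Big)^{1/2}.
$$
Note that $g(x',r')\le(r/r')^{(d+2)/2}g(x,r)$ whenever $B_{r'}(x')\subset B_r(x)$.

\begin{lemma}\label{l:pde}
Let $x\in\Gamma$ and $r\le r_0$, and write $g=g(x,r)$, $\theta=\theta(x,r)$. Then
\begin{equation}\label{e:osc}
|U-U_{x,r}|\le Crg\quad\text{a.e.\ in }\Om\cap B_{r/2}(x),\qquad\int_{B_{r/2}(x)}|\nabla U|^2\le Cr^dg^2.
\end{equation}
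Moreover, there is $\e_0>0$ such that, if $\theta\le\e_0$,
\begin{equation}\label{e:step}
|B_r(x)\setminus\Om|\le C\theta^{\frac d{d-1}}r^d,\qquad g(x,r/8)\le g(x,r/4)+C(\theta+r)^{1/2}g .
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be a component of $\pm(U-U_{x,r})\1_\Om$. The eigenvalue equation, the boundedness of $U$ and $(T_\Lambda)$ give
$$\Big|\int\nabla w\cdot\nabla v\,dx\Big|\le C\int(|v|+|\nabla v|)\,dx\qquad\text{for bounded }v\in V(\om).$$
Take $v=\zeta^2(w-t)_+$, where $t\ge0$ and $\zeta$ is a cutoff function in $B_r(x)$. Since $w$ is bounded,
$$\int|\nabla(\zeta(w-t)_+)|^2\le C\int|\nabla\zeta|^2(w-t)_+^2+C|\{w>t\}\cap B_r(x)\cap\{\zeta\ne0\}|.$$
With $t=0$ this gives the second bound in \eqref{e:osc}. Together with \eqref{e:sob}, it is the hypothesis of De Giorgi's iteration, which yields $\sup_{B_{r/2}(x)}w\le C(r^{-d/2}\|w\|_{L^2(B_r(x))}+r)$. This is the first bound.

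The first inequality in \eqref{e:step} follows from the relative isoperimetric inequality and \eqref{e:dens}. For the second, put $w(z):=r^{-1}[(U-U_{x,r})\1_\Om](x+rz)$ and $\delta:=\theta+r$. In $B_{1/2}$ we have $|w|\le Cg$, and the jump part of $Dw$ satisfies $|D^sw|(B_{1/2})\le C\theta g$. Testing the eigenvalue equations with $\varphi\1_\Om$, for smooth $\varphi$, shows that the divergence of the approximate gradient $\nabla w$ is a measure $f$ with $|f|(B_{1/2})\le C\delta$. Thus $\Delta w=f+\dive D^sw$ in $B_{1/2}$.

Subtracting the Newtonian potential of the right side, we find a harmonic $H$ with $\|w-H\|_{L^1(B_{1/2})}\le C\delta g$. Then $|H|\le Cg$ in $B_{1/4}$, and so $\|w-H\|_{L^2(B_{1/4})}\le C\delta^{1/2}g$. Set
$$q(t):=t^{-(d+2)/2}\min_{a\in\R^n}\|H-a\|_{L^2(B_t)}.$$
The last estimate and the first inequality in \eqref{e:step} give $|g(x,tr)-1-q(t)|\le C\delta^{1/2}g$ for $t=1/4$ and $t=1/8$. Expanding $H$ in homogeneous harmonic polynomials shows that $q$ is nondecreasing, and the conclusion follows.
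\end{proof}

Put $t_h:=2^{-h}r$, and let $G_h$ be the largest of $g(x,t_h)$, $g(x,t_{h+1})$, $g(x,t_{h+2})$. By \eqref{e:step}, $G_{h+1}\le(1+C(\theta(x,t_h)+t_h)^{1/2})G_h$ as long as $\theta(x,t_h)\le\e_0$. Hence, if $\theta(x,\cdot)\le\e_0$ on $[\rho,r]$,
\begin{equation}\label{e:dini}
g(x,\rho)\le Cg(x,r)\exp\Big(C\sum_{t_h\ge\rho}\theta(x,t_h)^{1/2}\Big).
\end{equation}
We set $\alpha:=1/8$. We then fix $\e<\min\{\e_0,b,1/8\}$, with $b$ the measure of the unit ball of $\R^{d-1}$, so small that \eqref{e:dini} implies
\begin{equation}\label{e:pow}
g(x,\rho)\le Cg(x,r)(r/\rho)^\alpha\qquad\text{whenever }\theta(x,\cdot)\le\e\text{ on }[\rho,r].
\end{equation}

\subsection{Essential closedness of the boundary}\label{s:closed}
Define
$$Z:=\{x\in\Gamma:\ \theta(x,r)\to0\text{ as }r\to0\}.$$
By \cite[Theorem 2.56]{AFP}, $\Hd$-a.e.\ point of $\Gamma\setminus K$ lies in $Z$. Our aim is to prove that $\Hd(Z)=0$. The set $Z$ is a countable union of sets
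$$Z(r_1):=\{z\in Z:\ \theta(z,t)\le22^{1-d}\e\text{ for }t\le2r_1\},\qquad r_1\le r_0 .$$
We fix $r_1$ and a point $x_0\in Z(r_1)$, and from now on constants may also depend on them.

For $x\in\Gamma$, let $\rho(x):=\sup\{t\le r_1:\theta(x,t)\ge\e\}$, with $\rho(x)=0$ if this set is empty. By rectifiability, $\rho(x)>0$ for $\mu$-a.e.\ $x$. The inclusion $B_t(x)\subset B_{t+|x-z|}(z)$ shows that
\begin{equation}\label{e:rho}
\rho(x)\le|x-z|/20\qquad\text{if }z\in Z(r_1)\text{ and }|x-z|\le r_1.
\end{equation}
For $x\in\Gamma\cap B_{r_1}(x_0)$ we therefore have $\theta(x,\rho(x))=\e$ if $\rho(x)>0$. Also, by \eqref{e:pow},
\begin{equation}\label{e:g}
\theta(x,t)\le\e\quad\text{and}\quad g(x,t)\le Ct^{-\alpha}\qquad\text{for }\rho(x)\le t\le r_1,\ t>0.
\end{equation}
Summing \eqref{e:osc} over dyadic radii, we see that $U_0:=\lim_{t\to0}U_{x_0,t}$ exists and that, for small $t$,
\begin{equation}\label{e:hold}
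|U-U_0|\le Ct^{1-\alpha}\qquad\text{a.e.\ in }\Om\cap B_t(x_0).
\end{equation}

By \eqref{e:step}, $\Om$ has density one at $x_0$. On the other hand, $\R^d\setminus D$ has positive lower density at each of its points, and the other cells satisfy \eqref{e:dens}. Hence there is a ball $B^*=B_{r_*}(x_0)\subset D$, with $r_*\le r_1$, which the other cells do not meet.

\medskip\noindent\emph{Inner variations.}
Let $X\in C_c^\infty(B^*;\R^d)$ with $\|DX\|_\infty\le1/2$. Transporting $\om$ and $U$ by $\Phi={\rm id}+X$, we obtain a competitor $\om'$ and functions $U'=U\circ\Phi^{-1}$. Let
$$\sigma(X):=(A'-A,\ M'-I,\ |\Om'|-|\Om|).$$
It belongs to a fixed finite dimensional Euclidean space. If $J_K\Phi$ denotes the tangential Jacobian, then
\begin{gather*}
A'_{pq}=\int D\Phi^{-T}\nabla u_p\cdot D\Phi^{-T}\nabla u_q\,\det D\Phi\,dx+\beta\int_K\ts{u_pu_q}J_K\Phi,\\
M'_{pq}=\int u_pu_q\det D\Phi\,dx,\qquad|\Om'|=\int_\Om\det D\Phi\,dx.
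\end{gather*}
Thus
\begin{equation}\label{e:lag}
\sigma(X)=\int\Psi(z,DX(z))\,d\nu(z),\qquad\nu:=(1+|\nabla U|^2)\1_\Om\,dx+\mu,
\end{equation}
where $\Psi(z,0)=0$ and $\Psi(z,\cdot)$ is bounded in $C^2(\{|P|\le1/2\})$ uniformly in $z$.

Let $\sigma'(X)$ be the linear part of $\sigma$ at $0$, and let
$$\cL:=\{\sigma'(X):X\in C_c^\infty(B^*;\R^d)\}.$$
This is a finite dimensional vector space. In particular it is closed, and every $\xi\in\cL$ equals $\sigma'(Y)$ for some $Y$ with $\|DY\|_\infty\le C|\xi|$. We also set
$$\ell(a):=(\beta\,a\otimes a,0,0)\quad\text{for }a\in\R^n,\qquad m(X):=\int\dive_KX\,d\mu.$$

Suppose that $X$ is supported in $B_t(x)$, with $t\le r_0$ and $\|DX\|_\infty\le C$. Suppose also that $|a|\le\|U\|_\infty$ and $G\ge1$ are such that $|U-a|\le tG$ in $\Om\cap B_t(x)$ and $\int_{B_t(x)}|\nabla U|^2\le t^dG^2$. Replacing $U$ by $a\1_\Om$ in the surface integral and using \eqref{e:up}, we get, for small $\tau$,
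\begin{align}
\sigma'(X)&=m(X)\,\ell(a)+O(t^dG^2),\label{e:first}\\
\sigma(\tau X)&=\tau\sigma'(X)+O(\tau^2t^{d-1})\,\ell(a)+O(\tau^2t^dG^2).\label{e:second}
\end{align}

\begin{lemma}\label{l:L}
We have $\ell(U_0)\in\cL$.
\end{lemma}

\begin{proof}
Since $x_0\in\Gamma$, we can take $x\in\Gamma$ with $\rho:=\rho(x)>0$ and $R:=|x-x_0|$ arbitrarily small. Let $\psi$ be smooth and nonincreasing, equal to $1$ on $[0,1/2]$ and supported in $[0,1)$. Put
$$X_t(z):=\psi(|z-x|/t)(z-x),\qquad\Theta(t):=t^{1-d}\int\psi(|z-x|/t)\,d\mu(z).$$
With $s=|z-x|/t$ we have $\dive_KX_t\ge(d-1)\psi(s)+s\psi'(s)$. Therefore $m(X_t)\ge-t^d\Theta'(t)$. The field $X:=\int_{2\rho}^{2R}t^{-d}X_t\,dt$ then satisfies
$$m(X)\ge\Theta(2\rho)-\Theta(2R)\ge2^{1-d}\e-C\theta(x_0,3R)\ge2^{-d}\e$$
for small $R$.

Let $a:=U_{x,4\rho}$. By \eqref{e:osc} and \eqref{e:g}, summed over dyadic radii, \eqref{e:first} applies to $X_t$ with $G=Ct^{-\alpha}$ for all $t\in[2\rho,2R]$. Integrating in $t$ gives $\sigma'(X)=m(X)\ell(a)+O(R^{1-2\alpha})$. As $R\to0$ we have $a\to U_0$ by \eqref{e:hold}, so that $\sigma'(X)/m(X)\to\ell(U_0)$.
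\end{proof}

\begin{proposition}\label{p:eig}
If all the eigenvalues are active, then $Z=\emptyset$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:comp}, activity has the following consequence:
\begin{equation}\label{e:act}
\tr N\le C\kappa\quad\text{if a competitor satisfies \eqref{e:comp} and }\|M'-I\|+(|\Om'|-|\Om|)_+\le C\kappa,
\end{equation}
where $0\le N\le A$. Indeed, this is trivial unless $\kappa$ is small, and we may replace $N$ by a small fixed multiple of it before applying the lemma.

Suppose that $x_0$ as above exists. Choose $Y$ with $\sigma'(Y)=-\ell(U_0)$. Then $\sigma(tY)=-t\ell(U_0)+O(t^2)$, and \eqref{e:act} gives $t\beta|U_0|^2\le Ct^2$ for small $t>0$. Hence $U_0=0$. Let $f:=|U|$ and $v(t):=|\{0<f<t\}|$. We will bound $v$ from above and from below.

Set $e(t):=t^{-2}\int_{\{f<t\}}|\nabla f|^2$ and $P(t):=\Hd(\partial^e\{f>t\}\setminus K)$. For a.e.\ small $t$ we use the competitor $\om_{\{f\ge t\}}$. By \eqref{e:cut}, it satisfies \eqref{e:comp} with $\kappa=Ct^2(P(t)+v(t))$ and $N_{pq}=\int_{\{f<t\}}\nabla u_p\cdot\nabla u_q$. So \eqref{e:act} gives $e(t)\le C(P(t)+v(t))$. By the coarea formula, $\int_0^tP\le t\,(e(t)v(t))^{1/2}$. Averaging over $(t,2t)$, we obtain
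\begin{equation}\label{e:ev}
e(t)\le C(e(2t)v(2t))^{1/2}+Cv(2t)\le\tfrac12e(2t)+Cv(2t).
\end{equation}
Since $v(t)\to0$, it follows that $e(t)\to0$ as $t\to0$.

The functions $\varphi_t:=(1-f/t)_+\1_\Om$ satisfy $\int|\nabla\varphi_t|^2=e(t)$, and their traces converge boundedly. They therefore converge in $V(\om)$ to $\1_T$, where $T:=\Om\cap\{f=0\}$. In particular $\partial^eT\subset K$. By \eqref{e:cut}, removing $T$ does not increase $\lambda_1,\dots,\lambda_n$, so $|T|=0$ by the selection of the solution.

Now \eqref{e:sob}, applied to $\varphi_t$, gives $v(t/2)\le Cv(t)^{2/d}e(t)$ for small $t$. Combining this with \eqref{e:ev} and with $e(2t)\le4e(4t)$, we find
$$(e+v)(t)\le C\,\big((e+v)(4t)\big)^{1+1/d}.$$
Hence $v(t)=O(t^p)$ for every $p$. But $U_0=0$, so \eqref{e:hold} and \eqref{e:dens} give $v(Ct^{1-\alpha})\ge ct^d$. This is a contradiction.
\end{proof}

\begin{proposition}\label{p:vol}
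If the volume is active, then $Z=\emptyset$ for $d\ge3$, and $\mathcal H^1(Z)=0$ for $d=2$.
\end{proposition}

\begin{proof}
\emph{Step 1: removing a ball.} Write $B_s:=B_s(x_0)$. Let $\sigma_s=(\sigma_s^A,\sigma_s^M,\sigma_s^{\rm vol})$ be the change of $(A,I,|\Om|)$ when we pass to $\om_{\Om\setminus B_s}$ and restrict $U$. We have $U\otimes U\le2U_0\otimes U_0+2|U-U_0|^2I$. By \eqref{e:cut}, \eqref{e:hold} and \eqref{e:dens}, there is a constant $C_0$ such that, with $\tau:=C_0s^{d-1}$,
\begin{equation}\label{e:ball}
\sigma_s^A-\lambda\sigma_s^M\le\tau\beta\,U_0\otimes U_0+Cs^{d+1-2\alpha}I\quad\text{for }\lambda\in[0,\lambda_n],\qquad\sigma_s^{\rm vol}\le-cs^d .
\end{equation}

Fix $\eta>0$ and $C_1\ge0$. Suppose that for all small $s$ there is $X\in C^\infty_c(B^*;\R^d)$, vanishing in $B_{2s}$, with $\|DX\|_\infty\le1/4$ and
\begin{equation}\label{e:X}
|\sigma(X)+\tau\ell(U_0)|\le\eta\tau,\qquad\dist(\sigma(X),\cL)\le\eta\tau^2,\qquad\int|DX|\,d\nu\le C_1\tau.
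\end{equation}
We claim that, for all small $s$,
\begin{equation}\label{e:key}
s^d\le C(1+C_1+\eta)\,\eta\,s^{2d-2},
\end{equation}
with $C$ independent of $\eta$ and $C_1$.

Let $\Pi$ be the orthogonal projection onto $\cL$. Choose $Y$ with
$$\sigma'(Y)=-\Pi\big(\sigma(X)+\tau\ell(U_0)\big),\qquad\|DY\|_\infty\le C\eta\tau.$$
By Lemma \ref{l:L}, $\sigma'(Y)=-\Pi\sigma(X)-\tau\ell(U_0)$. By \eqref{e:lag},
$$\sigma(X+Y)=\sigma(X)+\sigma'(Y)+O\Big(\|DY\|_\infty^2+\|DY\|_\infty\int|DX|\,d\nu\Big).$$
Now remove $B_s$ and then transport by ${\rm id}+X+Y$. The integrals \eqref{e:lag} for $\om$ and for $\om_{\Om\setminus B_s}$ differ only on $\overline{B_s}$. There $DX=0$, and both measures have mass $O(s^{d-1})$, by \eqref{e:up}, \eqref{e:osc} and \eqref{e:g}. The total change of $(A,I,|\Om|)$ is therefore
$$\sigma_s+\sigma(X+Y)+O(\|DY\|_\infty s^{d-1})=\sigma_s-\tau\ell(U_0)+O(\mathcal E),\qquad\mathcal E:=(1+C_1+\eta)\eta\tau^2.$$
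By \eqref{e:ball} and Lemma \ref{l:comp} with $N=0$, this competitor raises each eigenvalue by at most $C(s^{d+1-2\alpha}+\mathcal E)$. It lowers the volume by at least $cs^d-C\mathcal E$. Since the volume is active, we must have $s^d\le C(s^{d+1-2\alpha}+\mathcal E)$, and \eqref{e:key} follows.

If $d\ge3$, take $X=0$, $C_1=0$ and $\eta=1+|\ell(U_0)|$. Then \eqref{e:key} fails for small $s$, so $x_0$ cannot exist and $Z=\emptyset$. In the rest of the proof $d=2$.

\smallskip
\emph{Step 2: contracting small pieces of the boundary.} By Vitali's covering lemma, there are points $x_j\in\Gamma\cap B_{r_*/2}(x_0)$, with $\rho_j:=\rho(x_j)>0$, such that the discs $B_{2\rho_j}(x_j)$ are disjoint and the discs $\widehat B_j:=B_{10\rho_j}(x_j)$ cover $\mu$-almost all of $B_{r_*/2}(x_0)$. Put $g_j:=g(x_j,4\rho_j)$ and $a_j:=U_{x_j,4\rho_j}$. By \eqref{e:g},
$$\mu(\widehat B_j)\le10\e\rho_j,\qquad g_j\le C\rho_j^{-\alpha}.$$
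We claim that there is $r_2\in(0,r_*/2)$ such that
\begin{equation}\label{e:sum}
\sum_{j\in\mathcal I}g_j^{-2}<+\infty,\qquad\mathcal I:=\{j:|x_j-x_0|<r_2\}.
\end{equation}

The radii in $(\rho_j,2\rho_j)$ of the circles about $x_j$ which meet $K$ form a set of measure at most $\mathcal H^1(K\cap B_{2\rho_j}(x_j))\le\rho_j/4$. Choose a compact set of the remaining radii, of measure at least $\rho_j/2$. Approximating its characteristic function from above and normalizing, we find $\chi\in C_c^\infty(\rho_j,2\rho_j)$ with
$$0\le\chi\le2,\qquad\int\chi=\rho_j,\qquad\int\chi(|z-x_j|)\,d\mu(z)\le\e\rho_j/4.$$
Define
$$X_j(z):=\Big(1-\frac1{\rho_j}\int_0^{|z-x_j|}\chi\Big)(z-x_j).$$
This field is supported in $B_{2\rho_j}(x_j)$. It satisfies $\|DX_j\|_\infty\le C$ and $\dive_KX_j\ge\1_{B_{\rho_j}(x_j)}-2\chi(|z-x_j|)$. Hence $m_j:=m(X_j)\ge\e\rho_j/2$.

By \eqref{e:osc}, we may use \eqref{e:first} and \eqref{e:second} with $G=Cg_j$. The first gives
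$$\sigma'(X_j)/m_j=\ell(a_j)+O(\rho_jg_j^2).$$
This has two consequences. First, $\sigma'(X_j)/m_j\to\ell(U_0)$ as $x_j\to x_0$, by \eqref{e:rho} and \eqref{e:hold}. Second, $\dist(\ell(a_j),\cL)\le C\rho_jg_j^2$, so that \eqref{e:second} gives
$$\dist(\sigma(tX_j),\cL)\le Ct^2\rho_j^2g_j^2\qquad\text{for small }t.$$

Suppose that \eqref{e:sum} fails for every $r_2$, and let $\eta\in(0,1)$. We can choose a finite set $\mathcal J$ of indices such that $|\sigma'(X_j)/m_j-\ell(U_0)|\le\eta/2$ for $j\in\mathcal J$, and such that $H:=\sum_{\mathcal J}g_j^{-2}$ is as large as we wish. Put
$$X:=-\tau\sum_{j\in\mathcal J}\frac{w_j}{m_j}X_j,\qquad w_j:=\frac{g_j^{-2}}H.$$
The supports are disjoint, so $\sigma$ is additive on this sum. By \eqref{e:rho}, they stay away from $x_0$. For small $\tau$ the first condition in \eqref{e:X} holds, because $\sum w_j=1$. The second holds if $H$ is large, because
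$$\dist(\sigma(X),\cL)\le C\tau^2\sum_{\mathcal J}w_j^2g_j^2=C\tau^2/H.$$
The third holds with $C_1$ independent of $\eta$, because $\nu(B_{2\rho_j}(x_j))\le C(\rho_j^2g_j^2+\rho_j)\le Cm_j$. For small $\eta$ this contradicts \eqref{e:key}, and \eqref{e:sum} is proved.

\smallskip
\emph{Step 3: decay of the density outside a negligible set.} Since $g_j^{-2}\ge c\rho_j^{1/4}$, \eqref{e:sum} gives $\sum_{\mathcal I}\rho_j^{1/4}<+\infty$. Therefore the set
$$\mathcal N:=\{z:|z-x_j|\le\rho_j^{1/2}\text{ for infinitely many }j\in\mathcal I\}$$
is $\mathcal H^1$-negligible. It is enough to show that $Z(r_1)\cap B_{r_2/2}(x_0)\subset\mathcal N$. Indeed, $Z(r_1)$ is then negligible in a neighbourhood of each of its points.

Suppose that $z\in Z(r_1)\cap B_{r_2/2}(x_0)\setminus\mathcal N$; constants may now depend on $z$. By \eqref{e:rho}, $0<\rho_j\le|x_j-z|/20$ for all $j$. Hence
\begin{equation}\label{e:near}
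\widehat B_j\cap B_r(z)\ne\emptyset\quad\Longrightarrow\quad0<|x_j-z|\le2r.
\end{equation}
For small $r$, all such $j$ belong to $\mathcal I$ and satisfy $\rho_j<|x_j-z|^2\le4r^2$. Summing over them,
$$\mu(B_r(z))\le10\e\sum\rho_j\le C r^{3/2}\sum_{\mathcal I}\rho_j^{1/4}.$$
Thus $\theta(z,r)\le Cr^{1/2}$ for small $r$.

\smallskip
\emph{Step 4: conclusion.} By Step 3, we can fix a small $r_3\le r_1$ such that
$$\theta(x,t')<(t')^{1/4}\le\e\qquad\text{whenever }|x-z|\le t'\le r_3.$$
Take $x\in\Gamma$ very close to $z$, with $\lim_{t'\to0}\theta(x,t')>0$. Let $t$ be the largest radius in $(0,r_3]$ with $\theta(x,t)\ge t^{1/4}$, and put $M:=t^{5/4}$. Then $t\le|x-z|$, and
\begin{equation}\label{e:stop}
\mu(B_t(x))\ge M,\qquad\mu(B_{t'}(x))\le(t')^{5/4}\quad\text{for }t\le t'\le r_3.
\end{equation}
By \eqref{e:dini}, $g(x,4t)\le C$, with $C$ independent of $x$.

Let $\mathcal J_x$ be the set of indices $j$ such that $\widehat B_j$ meets $B_t(x)$. By \eqref{e:stop}, $\sum_{\mathcal J_x}\rho_j\ge M/(10\e)$. For $j\in\mathcal J_x$, \eqref{e:near} gives $|x_j-z|\le4|x-z|$, and hence $\rho_j\le|x-z|/5$. Since $B_{\rho_j}(x_j)\subset B_{t+11\rho_j}(x)$, \eqref{e:stop} gives
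$$\e\rho_j\le(t+11\rho_j)^{5/4}.$$
For $x$ close to $z$ this excludes $\rho_j\ge t$. It follows that $\rho_j\le CM\le t/10$.

Thus $B_t(x_j)\subset B_{3t}(x)$. In particular $g(x_j,t)\le C$, and
$$\theta(x_j,t')\le\min\{\e,CM/t'\}\qquad\text{for }\rho_j\le t'\le t.$$
We apply \eqref{e:dini} from the radius $t$ down to $\max\{M,4\rho_j\}$, and then \eqref{e:pow} down to $4\rho_j$. This gives $g_j\le C(M/\rho_j)^\alpha$. Since $\rho_j\le CM$,
$$\sum_{\mathcal J_x}g_j^{-2}\ge c\sum_{\mathcal J_x}(\rho_j/M)^{1/4}\ge c\sum_{\mathcal J_x}\rho_j/M\ge c>0,$$
uniformly in $x$. As $x\to z$, the sets $\mathcal J_x$ are contained in $\mathcal I$ and, by \eqref{e:near}, eventually avoid any given finite set of indices. This contradicts \eqref{e:sum}.
\end{proof}

\subsection{Identification of the open sets and conclusion}\label{s:open}
By Propositions \ref{p:eig} and \ref{p:vol}, for each cell of the selected solution we have $\Gamma=K$ up to $\Hd$-negligible sets. So the closed set $\Gamma$ is rectifiable, and Corollary \ref{c:T} gives $\Hd(\Gamma)\le(\beta+\lambda_n(\om)/\beta)|\Om|$.

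The function $\1_\Om$ is a.e.\ constant on each connected component of $\R^d\setminus\Gamma$. Let $\Om^*$ be the union of the components on which it equals $1$. Then $\Om^*$ is open and coincides with $\Om$ up to a Lebesgue negligible set. By \eqref{e:dens}, $\partial\Om^*=\Gamma$. Hence $\Om^*\in\mathcal O$, and the cell it defines is $\om$.

The sets $\Om_i^*$ are open and essentially disjoint, hence disjoint. They lie in $D$, because $\R^d\setminus D$ has positive density at each of its points. Thus $(\Om_1^*,\dots,\Om_k^*)\in\mathcal A(D)$ solves $(\overline P)$ and satisfies \eqref{e:per}. Every element of $\mathcal A(D)$ is admissible for $(\overline P)$ with the same cost, so Theorem \ref{t:main} is proved.\qed

\begin{remark}\label{r:two}
The cost $\sum_i\lambda_{n_i}(\Om_i)$ has a minimizer in $\mathcal A(D)$ if all $n_i\le2$. To see this, replace each cell with $n_i=2$ by two cells $\Om_i',\Om_i''$, with cost $\max\{\lambda_1(\Om_i'),\lambda_1(\Om_i'')\}$. The new problem falls under case (c), so it has an open solution which also solves its relaxed version. Moreover $\lambda_2(\Om_i'\cup\Om_i'')$ is at most this maximum.

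Conversely, every cell $\om$ carries two nonnegative functions with disjoint supports and Rayleigh quotients at most $\lambda_2(\om)$. These are the positive and negative parts of $u_1$ or $u_2$ if one of them changes sign, and $|u_1|$, $|u_2|$ otherwise. For each such function $u$, test the cell $\om_{\{u>t\}}$ with $(u-t)_+$, and let $t\to0$ through levels of finite perimeter. This shows that the relaxed infimum of the new problem does not exceed the infimum of the original one.
\end{remark}

\section{Proof of Theorem \ref{t:vol}}\label{s:vol}

We minimize $F$ among all cells with $|\Om|\le m$. Along any sequence on which $F$ is bounded above, Proposition \ref{p:surg} allows us to assume $(T_\Lambda)$ with a fixed $\Lambda$. By \eqref{e:dens}, the support of each cell is then covered by at most $N_0$ closed balls of radius $2r_0$, where $N_0$ depends only on $m$, $d$ and $\Lambda$. The connected components of the union of these balls are at positive mutual distance and have diameter at most $4N_0r_0$. We translate the corresponding pieces of the cell into a fixed ball, keeping them apart. This changes neither the volume nor the spectrum.

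The proof of Proposition \ref{p:exist} now applies. It gives a minimizer $\om$, selected by the same two further criteria, which satisfies $(T_\Lambda)$ with $\Lambda=\beta+\lambda_n(\om)/\beta$. By \eqref{e:dens}, its support is bounded.

Dilating test functions shows that $\lambda_j(t\om')\le t^{-1}\lambda_j(\om')$ for every cell $\om'$ and every $t\ge1$. The selection therefore forces $|\Om|=m$. Suppose next that a cell $\om'$ satisfies
$$|\Om'|\le m-\delta,\qquad\lambda_j(\om')\le\lambda_j(\om)+c\delta\quad\text{for all }j\le n,$$
where $c<\lambda_1(\om)/(dm)$. Its dilation of volume $m$ has eigenvalues at most
$$\big(\lambda_j(\om)+c\delta\big)\Big(1-\frac\delta{dm}\Big)<\lambda_j(\om),$$
which contradicts the selection. Hence the volume is active, with all cells allowed as competitors.

The proof of Proposition \ref{p:vol} uses only this fact and $(T_\Lambda)$, and $B^*$ can now be any small ball centred at $x_0$. So $\Hd(Z)=0$. As in Section \ref{s:open}, $\om$ is the cell defined by a bounded open set in $\mathcal O$, which satisfies the stated bound on the boundary.\qed

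\end{document}
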